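\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}

\title{A house with four rooms in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
A sphere that is allowed to touch itself need not have an inside. The standard
witness is the house with two rooms \cite{Bing}, which is the image of a PL
immersion of $\Sph^2$ and yet does not separate $\R^3$.\footnote{Hirsch and Pugh
\cite{HP} attribute this observation to Vaccaro. They also show that it cannot
happen for a $C^1$ immersion.} One can check this from a drawing. Freedman and
Nguyen-Phan \cite{FN} proved that similar houses exist in all higher dimensions,
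but theirs take real work to inspect. So it is natural to ask:

\begin{question}
Is there one floor plan that works in every dimension, and that is as easy to
check as the classical one?
\end{question}

There is, provided that we build four rooms instead of two.

\subsection*{What counts as a house}
A \emph{Bing house} is a compact $(n-1)$-dimensional polyhedron $Y$ in the
interior of the $n$-ball whose regular neighborhood $N$ is a PL $n$-ball and is
the mapping cylinder of a PL immersion\footnote{That is, a locally injective PL
map.} of $\partial N$ onto $Y$. The immersion is the substantial requirement. A
flat $(n-1)$-disk also has a ball for its regular neighborhood, but the boundary
of that ball folds along the rim of the disk. We give a new proof of
\cite[Theorem 1]{FN}, in the following explicit form.

\begin{theorem}\label{main}
Bing houses exist in all dimensions $n\geq 3$. More precisely, there are a box
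$\D^n\subset\R^n$, a compact $(n-1)$-dimensional polyhedron $Y$ in its interior,
and a PL map $\Phi\colon\partial\D^n\times[0,1]\to\D^n$ with $\Phi(p,0)=p$, such
that
\begin{itemize}
\item[(a)] $f=\Phi(\,\cdot\,,1)$ has image $Y$, and $\Phi$ takes
$\partial\D^n\times[0,1)$ bijectively onto $\D^n\setminus Y$, so that $\D^n$ is
the mapping cylinder of $f$;
\item[(b)] $f$ is a locally flat PL immersion;
\item[(c)] $\D^n$ collapses to $Y$ and is a regular neighborhood of $Y$ in $\R^n$.
\end{itemize}
\end{theorem}

\begin{remark}
By (a), $Y$ is a deformation retract of $\D^n$, and each point of
$\D^n\setminus Y$ can follow its mapping cylinder line out to $\partial\D^n$.
Thus $f$ is an immersion of $\Sph^{n-1}$ in $\R^n$ whose image is contractible
and does not separate.
\end{remark}

\subsection*{Where to put the chimneys}
The classical house has two stories, and each is entered by a chimney that passes
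through the other. In dimension $n$, a story with a chimney in the middle is a
copy of $\Sph^{n-2}\times\D^2$. Cutting along a $2$-disk opens it up to a ball,
but a $2$-disk is a wall only when $n=3$. This is the difficulty identified in
\cite{FN}. Moving the chimney against the outer wall does make the rest of the
story a ball, but then the sphere folds where the opening of the chimney meets
that wall.

Our remedy is to divide each story in half by a partition, and to build the
chimneys \emph{into the partition}. They then stay away from the outer wall and
take only a notch out of each room, so the rooms remain balls. If the upstairs
partition runs north--south and the downstairs partition runs east--west, the two
chimneys in either partition lead to the two rooms of the other story. That is
the entire construction. It uses two horizontal directions and one vertical
direction, which explains the hypothesis $n\geq3$.

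\subsection*{Earlier builders}
In \cite{FN} the house for $n=4$ is built around a genus two Heegaard surface and
verified by Kirby calculus and a theorem of Trace. Higher dimensions are reached
either with the PL Poincar\'e conjecture or by an induction from $n$ to $n+2$. The
sequel \cite{FN2} treats all compact PL manifolds with boundary, of dimension at
least three, taking the houses of \cite{FN} as an ingredient. Much earlier,
Matveev \cite{Mat} proved that such manifolds have special spines, whose
singularities are generic. Applied to a ball, that theory gives another route to
Bing houses. We use none of these results. Our house is given by one formula for
all $n$, and the proof needs no induction on dimension, no handle calculus and no
analysis of the singularities of $Y$.

Several ideas are borrowed. Rooms entered through chimneys come from the classical
house, and the picture of a sphere inflating into the rooms is the one described
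in \cite{FN, FN2}. Tunnels that run along a wall are a familiar device in the
theory of spines; compare the arch construction in \cite{MatBook} and drilling in
\cite{Mar}. Two-dimensional houses with more than two rooms appear in
\cite{Tan, BLLL}. What we add is the plan with two crossed partitions, and the
observation that it is indifferent to the dimension.

\medskip
Section \ref{sec: house} builds the house, and Section \ref{sec: sphere} wraps the
sphere around it.

\section{The house with four rooms}\label{sec: house}
All balls, manifolds and homeomorphisms are PL. For a ball $B$ we write
$\mathring B=B\setminus\partial B$, and a \emph{face} of an $m$-ball is any
$(m-1)$-ball in its boundary. An elementary collapse passes from a polyhedron
$X\cup B$ to a polyhedron $X$, where $B$ is a ball and $X\cap B$ is a face of $B$.
Apart from the existence of collars, we need three textbook facts from
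\cite[Chapter 3]{RS}.
\begin{itemize}
\item[(F1)] The closed complement of an $m$-ball in an $m$-sphere is an $m$-ball.
\item[(F2)] If an $m$-ball $B$ is attached along a face to the boundary of an
$m$-manifold $M$, then $M\cup B$ is homeomorphic to $M$, by a homeomorphism that
is the identity outside any prescribed neighborhood of $B$.
\item[(F3)] A compact $n$-manifold in $\R^n$ that collapses to a polyhedron $Y$ in
its interior is a regular neighborhood of $Y$.
\end{itemize}

Fix $n\geq3$. The house will stand in the box
\[
H=Q\times[-1,1],\qquad\text{where } Q=[-5,5]^{n-1}.
\]
Indices are taken mod $4$. Let $v_0,v_1,v_2,v_3$ be the compass directions
$e_1,e_2,-e_1,-e_2$ in $\R^{n-1}$, and put
\begin{gather*}
C_i=3v_i+[-1,1]^{n-1},\qquad Q_i=\{x\in Q : x\cdot v_i\geq0\},\\
P_i=\overline{Q_i\setminus(C_{i-1}\cup C_{i+1})}.
\end{gather*}
The four cubes $C_i$ are disjoint and lie in $\mathring Q$, and $C_i\subset P_i$.
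The hyperplane $x\cdot v_i=0$ bisects $C_{i-1}$ and $C_{i+1}$, so $P_i$ is half of
$Q$ with two notches cut out (Figure \ref{plan}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
\begin{scope}
\draw[thick] (-5,-5) rectangle (5,5);
\draw[thick] (0,-5) -- (0,5);
\draw[thick,fill=gray!25] (-1,2) rectangle (1,4);
\draw[thick,fill=gray!25] (-1,-4) rectangle (1,-2);
\draw[dashed] (2,-1) rectangle (4,1);
\draw[dashed] (-4,-1) rectangle (-2,1);
\node at (3,0) {$C_0$};   \node at (0,3) {$C_1$};
\node at (-3,0) {$C_2$};  \node at (0,-3) {$C_3$};
\node at (3,3.2) {$P_0$}; \node at (-3,3.2) {$P_2$};
\node at (0,-6) {upstairs};
\end{scope}
\begin{scope}[shift={(13,0)}]
\draw[thick] (-5,-5) rectangle (5,5);
\draw[thick] (-5,0) -- (5,0);
\draw[thick,fill=gray!25] (2,-1) rectangle (4,1);
\draw[thick,fill=gray!25] (-4,-1) rectangle (-2,1);
\draw[dashed] (-1,2) rectangle (1,4);
\draw[dashed] (-1,-4) rectangle (1,-2);
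\node at (3,0) {$C_0$};   \node at (0,3) {$C_1$};
\node at (-3,0) {$C_2$};  \node at (0,-3) {$C_3$};
\node at (3,3.2) {$P_1$}; \node at (3,-3.2) {$P_3$};
\node at (0,-6) {downstairs};
\end{scope}
\end{tikzpicture}
\caption{The two floor plans, sliced by the $(e_1,e_2)$-plane. Shaded squares are
chimneys passing through the story. Dashed squares are the openings by which the
other two chimneys enter its rooms.}
\label{plan}
\end{figure}

Let $I_i=[0,1]$ for $i$ even and $I_i=[-1,0]$ for $i$ odd. For each $i$ we have
the following pieces:
\begin{itemize}
\item the \emph{room} $R_i=P_i\times I_i$;
\item its \emph{chimney} $T_i=C_i\times I_{i+1}$, which crosses the other story;
\item the \emph{door} $D_i=C_i\times\{(-1)^{i+1}\}$, at the far end of the chimney;
\item the \emph{apartment} $A_i=R_i\cup T_i$.
\end{itemize}
The house is what remains of $H$ when we empty the apartments and open the doors:
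\[
Y=H\setminus(U_0\cup U_1\cup U_2\cup U_3),\qquad
\text{where } U_i=\mathring A_i\cup\mathring D_i .
\]

\begin{lemma}\label{apartments}
The four doors are disjoint, and:
\begin{itemize}
\item[(i)] $A_i$ is an $n$-ball, and $D_i$ is a face of it;
\item[(ii)] the apartments cover $H$, and $U_i$ misses $A_j$ for $j\neq i$;
\item[(iii)] $A_i\cap\partial H$ is the disjoint union of $D_i$ and a compact
set $K_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The doors are disjoint because the cubes $C_i$ are.

(i) The notched box $P_i$ is an $(n-1)$-ball. Indeed, place $Q$ in the sphere
$\partial H$ as the roof. The closed complement of $Q_i$ is a ball by (F1). It
remains a ball when the two notches $Q_i\cap C_{i\pm1}$ are added to it, by (F2),
and the closed complement of the result is $P_i$. So (F1) applies again. Hence the
room $R_i$ is an $n$-ball. It meets the box $T_i$ exactly in the common face
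$C_i\times\{0\}$, so $A_i$ is a ball by (F2). The opposite face $D_i$ of $T_i$
lies in $\partial A_i$.

(ii) The balls $P_i,P_{i+2},C_{i-1},C_{i+1}$ tile $Q$, meaning that they cover it
and that the interior of each misses the others. So each story is tiled by two
rooms and two chimneys, and $H$ is tiled by the four apartments. At the height of
$D_i$, the cross-sections of the four apartments are the tiles
$C_i,C_{i+2},P_{i-1},P_{i+1}$. Hence $\mathring D_i$, like $\mathring A_i$, misses
the other apartments.

(iii) Since $C_i\subset\mathring Q$, the chimney meets $\partial H$ only in $D_i$.
The set $K_i=R_i\cap\partial H$ is compact, and a full story separates it
from $D_i$.
\end{proof}

By (ii), and because $\mathring A_i$ misses $\partial H$, we have
\begin{equation}\label{walls}
Y\cap A_i=\partial A_i\setminus\mathring D_i,
\qquad
Y\cap\partial H=\partial H\setminus\bigcup_i\mathring D_i .
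\end{equation}
By (F1), $Y\cap A_i$ is a face of $A_i$. So $Y$ is a union of four $(n-1)$-balls,
and in particular it is a compact $(n-1)$-dimensional polyhedron.

\section{Wrapping the sphere around the house}\label{sec: sphere}
We now prove Theorem \ref{main}. Let $\D^n=2H$ be the concentric box of twice the
size. The shell $E=\D^n\setminus\mathring H$ is a collar
$\partial\D^n\times[0,1]$ whose inner boundary is $\partial H$.

\subsection*{Gluing along the doors}
Take disjoint copies of $E,A_0,A_1,A_2,A_3$, and glue each $A_i$ to $E$ along the
door $D_i$ \emph{and nowhere else}. Call the result $W$, and let
$\pi\colon W\to\D^n$ be the PL surjection that is the inclusion on each of the
five pieces. We have attached four balls along disjoint faces to the inner
boundary of a collar. So (F2) gives a homeomorphism
\[
h\colon\partial\D^n\times[0,1]\to W,\qquad h(p,0)=p .
\]
Put $\Phi=\pi\circ h$.

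The inner boundary $S=h(\partial\D^n\times\{1\})$ of $W$ consists of
$\partial H\setminus\bigcup_i\mathring D_i$ in the piece $E$, together with
$\partial A_i\setminus\mathring D_i$ in each piece $A_i$. By \eqref{walls},
$\pi(S)=Y$. The rest of $W$ is the disjoint union of $\D^n\setminus H$ and the
four sets $U_i$. By Lemma \ref{apartments}(ii), $\D^n\setminus Y$ is the disjoint
union of the same five sets. So $\pi$ takes $W\setminus S$ bijectively onto
$\D^n\setminus Y$. Since $\Phi$ is a quotient map by compactness, it identifies
the mapping cylinder of $f$ with $\D^n$. This proves (a).

\subsection*{Why nothing folds}
We claim that $\pi$ is locally injective on all of $W$. A point of $W$ that is not
on a door belongs to just one of the five compact pieces. That piece is a
neighborhood of the point, and $\pi$ is injective on it. A point on the door $D_i$
belongs only to the pieces $E$ and $A_i$, and is not in the compact subset $K_i$
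of $A_i$. So it has the neighborhood $E\cup(A_i\setminus K_i)$ in $W$. The map
$\pi$ is injective there too, because Lemma \ref{apartments}(iii) says that in
$\R^n$
\[
E\cap(A_i\setminus K_i)=D_i ,
\]
which is exactly the set along which we glued. This proves the claim, and hence
$f$ is a PL immersion.

Moreover, each point of $S$ has an $n$-ball neighborhood in $W$ that $\pi$ embeds.
So $f$ locally parametrizes an open part of the boundary of an $n$-ball in $\R^n$.
By (F1) such a boundary has a manifold, and therefore a collar, on each side. Thus
$f$ is locally flat, which proves (b).

\subsection*{The box is a regular neighborhood}
Collapse $\D^n$ to $H=Y\cup A_0\cup A_1\cup A_2\cup A_3$ along the collar $E$. By
Lemma \ref{apartments}(ii) and \eqref{walls}, each ball $A_i$ meets the other
apartments only in points of $Y$, and meets $Y$ in a face. So removing
$U_0,U_1,U_2,U_3$ in turn is a sequence of four elementary collapses from $H$
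to $Y$. By (F3), $\D^n$ is a regular neighborhood of $Y$. This proves (c), and
with it Theorem \ref{main}. \qed

\end{document}
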